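\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\tmix}{T_{\textsc{mix}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[A short proof of quasi-polynomial mixing]{A short proof of quasi-polynomial mixing for the 2D stochastic Ising model with ``plus'' boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST} proved that for every $\beta>\beta_c$ the Glauber dynamics for the Ising model on an $L\times L$ square mixes in time $L^{c\log L}$, with high probability, under random boundary conditions that dominate the plus phase. They proved the same when one side is instead dominated by the minus phase.

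We give a short proof of the full theorem, valid for every $L$. It rests on an elementary two-block inequality for the separation time of a monotone chain, in which each block sees only an all-plus or an all-minus configuration on the rest of the domain. The resulting recursion is deterministic, and it needs equilibrium estimates only up to powers of $L$. We derive these from classical properties of the model in the whole plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Below its critical temperature the planar Ising model has two pure phases, and the time that its Glauber dynamics needs to reach equilibrium in a box of side $L$ depends strongly on the boundary conditions (b.c.). With free b.c.\ the chain has to pass from one phase to the other, which takes time exponential in $L$. If the boundary favors the plus phase, a minus droplet should instead shrink by curvature and vanish in time of order $L^2$~\cite{Lif}.

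Rigorous upper bounds came slowly. For all-plus b.c.\ and large $\beta$, Martinelli~\cite{Mar94} obtained $\exp(L^{1/2+o(1)})$. Martinelli and Toninelli~\cite{MT} lowered this to $\exp(cL^\varepsilon)$ by an induction on scales, which also covers random b.c.\ that dominate the plus phase. Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST} reached $L^{c\log L}$ for the same class of b.c.\ and all $\beta>\beta_c$. For all-plus b.c., Ganguly and Gheissari~\cite{GG} have recently proved a polynomial bound.

Here we give a short proof of the theorem of~\cite{LMST}. In~\cite{MT,LMST} overlapping blocks are equilibrated one after another. Each block then inherits random b.c.\ from the previous one, and their law must be controlled at every scale. We avoid this by estimating a single quantity, the probability of going from all plus to all minus. By reversibility this probability is the overlap of two chains, one started from each extreme. We freeze a set $A$ at plus in the first chain and a set $B$ at minus in the second. For a suitable notion $T$ of mixing time in a domain $V$, this gives in a few lines
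\[
T(V)\le 4\,\frac{\pi(A\equiv+)\,\pi(B\equiv-)}{\pi(A\equiv+,\ B\equiv-)}\,\bigl(T(V\setminus A)+T(V\setminus B)\bigr).
\]
All the new b.c.\ are constant. The three probabilities are exponentially small, but we will cut rectangles so that their ratio is at most a power of $L$. After $O(\log L)$ cuts the theorem follows.

\subsection{The model and its dynamics}
We take the sites to be the unit squares of the grid $\Z^2$, so that $\Z^2$ itself is the dual lattice. Two sites are neighbors if they share an edge. For a finite set of sites $V$, let $\partial V$ be the set of sites outside $V$ with a neighbor in $V$. The boundary of a rectangle consists of its North, East, South and West \emph{sides}. Given b.c.\ $\xi\in\{\pm1\}^{\partial V}$, the Gibbs measure on $\{\pm1\}^V$ is
\[
\pi_V^\xi(\sigma)\ \propto\ \exp\Bigl(\beta\sum_{x\sim y}\sigma_x\sigma_y\Bigr),
\]
where the sum is over unordered pairs of neighbors that meet $V$, and $\sigma=\xi$ on $\partial V$. We fix $\beta>\beta_c=\frac12\log(1+\sqrt2)$ and write $\pi_\infty^\pm$ for the infinite-volume limits of $\pi_V^\pm$. The event that all spins of a set $A$ are plus is written $A\equiv+$.

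In the heat-bath Glauber dynamics each spin is resampled at rate one from its conditional law given the others. The chain is reversible for $\pi=\pi_V^\xi$. Let $\mu_t^\sigma$ be its law at time $t$ when started from $\sigma$. We denote the two constant configurations by $\oplus$ and $\ominus$, and the corresponding laws by $\mu_t^+$ and $\mu_t^-$. With $\|\cdot\|$ the total-variation distance, the mixing time is
\[
\tmix=\inf\Bigl\{t:\ \max_\sigma\|\mu_t^\sigma-\pi\|\le \tfrac1{2e}\Bigr\}.
\]

\subsection{Main result}
The following is~\cite[Theorem 1]{LMST}, without the restriction to $L=2^n-1$.

\begin{maintheorem}\label{thm:main}
For every $\beta>\beta_c$ there is $c=c(\beta)>0$ with the following property. Let $\Lambda_L$ be an $L\times L$ square, and let its b.c.\ $\tau$ have a law $\bP$ of one of two kinds:
\begin{enumerate}
\item $\bP$ stochastically dominates $\pi_\infty^+$, or is stochastically dominated by $\pi_\infty^-$;
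\item $\bP$ is dominated by $\pi_\infty^-$ on one side and dominates $\pi_\infty^+$ on the union of the other three, or the same holds for the law of $-\tau$.
\end{enumerate}
Then, with $t_L=L^{c\log L}$,
\[
\bE\,\|\mu^\pm_{t_L}-\pi^\tau_{\Lambda_L}\|\le c/L\qquad\text{and}\qquad \bP(\tmix\ge t_L)\le c/L .
\]
\end{maintheorem}

Taking $\bP$ to be a point mass gives $\tmix\le L^{O(\log L)}$ for all-plus b.c., and for b.c.\ that are plus on three sides and minus on the fourth. The usual comparison of Dirichlet forms~\cite{Mar99} extends the theorem to Metropolis and to other reversible single-site rates that are bounded above and below. Our recursion loses a power of $L$ at each scale, so it does not recover the polynomial bound of~\cite{GG}.

\subsection{Related work}
The proof in~\cite{LMST} has two parts. The first is the induction of~\cite{MT}, which uses the censoring inequality of Peres and Winkler~\cite{PW} and a modification of the b.c.\ that attracts the interface. The second is a sharp analysis of the interface in a strip: a Gaussian tail for its height with no prefactor, and the order $1/\ell$ of the probability that it stays above the axis. None of these results is used here. Gheissari and Sly~\cite[Appendix A]{GS} track the constants in that proof to make the bound uniform for large $\beta$. The polynomial bounds of~\cite{GG} are stated for deterministic b.c.\ (all-plus and diagonal Dobrushin). They combine censoring, weak Poincar\'e inequalities and the Ornstein--Zernike renewal structure of the interface.

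Several ideas below are borrowed. The shapes of our two cuts come from~\cite{MT}, as does the enlargement of a rectangle to remove its random b.c. Separation was studied by Aldous and Diaconis~\cite{AD}. For a monotone chain started at one extreme it is attained at the other, a fact that underlies Fill's sampling algorithm~\cite{Fill}. Monotonicity of the density is also the basis of~\cite{PW}, and Lacoin~\cite{Lac} bounds separation by letting chains from the two extremes meet halfway. The random line is due to Aizenman~\cite{Aiz} and Pfister and Velenik~\cite{PV1,PV2}. The way we cut and reassemble it recalls Spitzer's cyclic shifts~\cite{Spi} and the bridges of Hammersley and Welsh~\cite{HW}. We have not found the two-block inequality, Theorem~\ref{thm:two}, in the literature.

\section{Preliminaries}\label{sec:prelim}

From now on $c,C$ are positive constants that depend only on $\beta$ and may change from line to line. We assume that $L$ is large, since Theorem~\ref{thm:main} is trivial for bounded $L$. Besides textbook material~\cite{FV,Mar99}, we quote only two facts, \eqref{eq:relax} and~\eqref{eq:OZ}.

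\subsection{Monotonicity and the plus phase}
Write $\preceq$ for stochastic domination. The measure $\pi_V^\xi$ has the Markov property, increases with $\xi$, and satisfies the FKG inequality. The dynamics is monotone: the chains for all initial states and all b.c.\ can be coupled so that order is preserved.

For every $\beta>\beta_c$, finite $V$ and $y\in V$ one has $0\le\pi_V^+(\sigma_y)-\pi_\infty^+(\sigma_y)\le Ce^{-c\dist(y,V^c)}$; see~\cite{BLP,CCS}. By a monotone coupling of the two measures, every $[0,1]$-valued function $\varphi$ of the spins in a set $Y\subset V$ therefore satisfies
\begin{equation}\label{eq:relax}
|\pi_V^+(\varphi)-\pi_\infty^+(\varphi)|\le C|Y|\,e^{-c\dist(Y,V^c)} .
\end{equation}

\subsection{Duality}\label{sec:duality}
For a finite set $F$ of edges of $\Z^2$, let $\delta F$ be its set of vertices of odd degree. For a finite edge set $\cG$ and vertices $u\ne v$, put
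\[
Z_\cG=\sum_{F\subset\cG:\ \delta F=\emptyset}e^{-2\beta|F|},\qquad
G_\cG(u,v)=\frac1{Z_\cG}\sum_{F\subset\cG:\ \delta F=\{u,v\}}e^{-2\beta|F|},\qquad G_\cG(u,u)=1 .
\]
This is the two-point function of the free Ising model on $\cG$ at the inverse temperature $\beta^*<\beta_c$ given by $\tanh\beta^*=e^{-2\beta}$. By the GKS inequalities,
\begin{equation}\label{eq:GKS}
G_\cG\text{ increases with }\cG,\qquad G_\cG(u,v)\ge G_\cG(u,z)\,G_\cG(z,v).
\end{equation}
In particular $G_\cG(u,v)\ge e^{-2\beta r}$ if $\cG$ contains a path of length $r$ from $u$ to $v$. For infinite $\cG$ we define $G_\cG$ as the increasing limit. A closed region of the plane stands for the set of edges it contains, and we omit the subscript for the whole plane.

Let $Q$ be a rectangle of sites and $Q^*$ the set of edges of its unit squares. Map a configuration in $Q$ to the set $F\subset Q^*$ of edges that separate opposite spins, boundary spins included. Its Gibbs weight is proportional to $e^{-2\beta|F|}$. For constant b.c.\ this map is a bijection onto $\{F:\delta F=\emptyset\}$, and the total weight is $Z_{Q^*}$. For b.c.\ that change sign at exactly two vertices $u,v$ of the perimeter, it is a bijection onto $\{F:\delta F=\{u,v\}\}$, and the total weight is $G_{Q^*}(u,v)Z_{Q^*}$.

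\subsection{Surface tension}
Write $|z|=|a|+|b|$ for $z=(a,b)$. There is a norm $\tau_\beta$, the surface tension, such that $c|z|^{-1/2}e^{-\tau_\beta(z)}\le G(0,z)\le e^{-\tau_\beta(z)}$ for all vertices $z\neq0$. It has the symmetries of the lattice, and $t\mapsto\tau_\beta(1,t)$ is smooth with positive second derivative. These facts go back to the exact solution~\cite{MW}; see also~\cite[Section 1.1 and the two theorems of Section 1.2]{CIV}.

Put $m=\tau_\beta(1,0)$. By Taylor's formula near $b=0$, and by homogeneity and compactness elsewhere, $\tau_\beta(z)-m|a|$ lies between two positive multiples of $b^2/|z|$. Hence
\begin{equation}\label{eq:OZ}
c\,|z|^{-1/2}\,e^{-m|a|-Cb^2/|z|}\ \le\ G(0,z)\ \le\ e^{-m|a|-cb^2/|z|}.
\end{equation}

\subsection{The random line}
The next lemma is a variant of a standard inequality~\cite{Aiz,PV1,PV2}. We include its proof.

\begin{Lemma}\label{lem:line}
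Let $u\ne v$ be connected in a finite edge set $\cG$. Sample $F\subset\cG$ with $\delta F=\{u,v\}$, with probability proportional to $e^{-2\beta|F|}$. One can select a path $\lambda\subset F$ from $u$ to $v$ so that, for all vertices $u=z_0,z_1,\dots,z_k=v$ and all edge sets $\cG_1,\dots,\cG_k$,
\[
G_\cG(u,v)\,\Prob\bigl(\lambda=\lambda_1\cdots\lambda_k\text{ with }\lambda_i\subset\cG_i\text{ from }z_{i-1}\text{ to }z_i\bigr)\le 3^k\prod_{i=1}^kG_{\cG_i}(z_{i-1},z_i).
\]
\end{Lemma}

\begin{proof}
Order the edges of $\Z^2$. To \emph{explore} an edge set from a vertex, repeatedly cross its first uncrossed edge at the current vertex, until there is none. Let $\lambda$ be the exploration of $F$ from $u$. By parity it ends at $v$.

Call $\gamma$ a \emph{trail} if it is an initial segment of some exploration. Let $\bar\gamma$ consist of the edges of $\gamma$ and, for each step, the edges at its departure vertex that precede the edge crossed. The exploration of $F$ begins with $\gamma$ if and only if $F\cap\bar\gamma=\gamma$. Define
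\[
q_\cG(\gamma)=\mathbf 1_{\{\gamma\subset\cG\}}\,e^{-2\beta|\gamma|}\,Z_{\cG\setminus\bar\gamma}/Z_\cG .
\]
For a trail from $u$ to $v$, the probability that $\lambda$ begins with $\gamma$ is then $q_\cG(\gamma)/G_\cG(u,v)$. These weights have three properties.
\begin{enumerate}
\item[(a)] The trails from any vertex $y$ to any vertex $z$ have total weight at most $3G_\cG(y,z)$. Indeed, by the last observation the total is $G_\cG(y,z)$ times the mean number of visits of an exploration to $z$, and there are at most three visits. (For $y=z$, sample $F$ with $\delta F=\emptyset$.)
\item[(b)] If $\gamma'\gamma''$ is a trail, then $\gamma''$ is a trail that avoids $\bar\gamma'$, and $q_\cG(\gamma'\gamma'')=q_\cG(\gamma')\,q_{\cG\setminus\bar\gamma'}(\gamma'')$.
\item[(c)] If $\gamma\subset\cG'\subset\cG$, then $q_\cG(\gamma)\le q_{\cG'}(\gamma)$. To see this, remove the edges of $\bar\gamma$ one at a time. For an edge $yz$, the ratio $Z_\cG/Z_{\cG\setminus yz}=1+\mathbf 1_{\{yz\in\cG\}}e^{-2\beta}G_{\cG\setminus yz}(y,z)$ increases with $\cG$ by~\eqref{eq:GKS}.
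\end{enumerate}
The left side in the lemma is at most the sum of $q_\cG(\lambda_1\cdots\lambda_k)$ over trails of the stated form. Fix $\gamma'=\lambda_1\cdots\lambda_{k-1}$. By (b) and (c) each term is at most $q_\cG(\gamma')\,q_{\cG'}(\lambda_k)$, where $\cG'=\cG_k\cap\cG\setminus\bar\gamma'$. By (a) and~\eqref{eq:GKS}, the sum over $\lambda_k$ is at most $3q_\cG(\gamma')G_{\cG_k}(z_{k-1},z_k)$. Repeat this for $\lambda_{k-1},\dots,\lambda_1$.
\end{proof}

\section{A recursive scheme for the separation time}\label{sec:rec}

In this section we prove the two-block inequality, state two equilibrium estimates, and deduce Theorem~\ref{thm:main} from them.

\subsection{The two-block inequality}
Fix a nonempty finite set $V$ with arbitrary b.c., and let $\pi$ be its Gibbs measure. Define the \emph{separation time} $T(V)$ by
\[
\rho(t)=\frac{\mu_t^+(\ominus)}{\pi(\ominus)},\qquad T(V)=\min\{t:\ \rho(t)\ge\tfrac12\}.
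\]

\begin{Lemma}[The starting point]\label{lem:sep}
For all $t>0$:
\begin{enumerate}
\item[(i)] $\mu_t^\pm\ge\rho(t)\,\pi$ pointwise, and $\|\mu_t^\pm-\pi\|\le2^{-\lfloor t/T(V)\rfloor}$;
\item[(ii)] $T(V)\le t/\rho(t)$, and in particular $T(V)\le e^{C|V|}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f_t=\mu_t^+/\pi$ and $g_t=\mu_t^-/\pi$. By reversibility, $f_t(\sigma)=\mu_t^\sigma(\oplus)/\pi(\oplus)$ and $g_t(\sigma)=\mu_t^\sigma(\ominus)/\pi(\ominus)$. Since the dynamics is monotone, $f_t$ is increasing and $g_t$ is decreasing. Both have minimum $f_t(\ominus)=g_t(\oplus)=\rho(t)$. Thus $\mu_t^\pm\ge\rho(t)\pi$, and so $\|\mu_t^\pm-\pi\|\le1-\rho(t)$. Decomposing according to the state at time $t$,
\begin{equation}\label{eq:overlap}
\rho(t+s)=\mu_t^+(g_s)=\pi(f_t\,g_s).
\end{equation}
Expanding $\pi\bigl((f_t-\rho(t))(g_s-\rho(s))\bigr)\ge0$ now gives $1-\rho(t+s)\le(1-\rho(t))(1-\rho(s))$, which completes (i).

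With $k=\lfloor1/\rho(t)\rfloor$, the same inequality gives $1-\rho(kt)\le(\frac k{k+1})^k\le\frac12$, so $T(V)\le t/\rho(t)$. Finally $\rho(1)\ge\mu_1^+(\ominus)\ge e^{-C|V|}$, because with at least this probability every site is updated exactly once before time $1$ and becomes minus.
\end{proof}

For disjoint nonempty sets $A,B\subset V$, put
\[
p(A,B)=\frac{\pi(A\equiv+,\ B\equiv-)}{\pi(A\equiv+)\,\pi(B\equiv-)} .
\]
We give $V\setminus A$ plus b.c.\ on $A$ and $V\setminus B$ minus b.c.\ on $B$. Both keep the original b.c.\ on $\partial V$.

\begin{Theorem}[The inductive step]\label{thm:two}
For all such $V$, $A$ and $B$,
\[
T(V)\le\frac4{p(A,B)}\,\bigl(T(V\setminus A)+T(V\setminus B)\bigr).
\]
\end{Theorem}

\begin{proof}
Let $t=T(V\setminus A)$ and $s=T(V\setminus B)$. Let $\nu^+$ be the law at time $t$ of the chain started from $\oplus$ in which $A$ is never updated. Let $\nu^-$ be the law at time $s$ of the chain started from $\ominus$ in which $B$ is never updated. The monotone coupling gives $\mu_t^+\preceq\nu^+$ and $\nu^-\preceq\mu_s^-$.

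Put $f=\nu^+/\pi$ and $g=\nu^-/\pi$. The chain that never updates $A$ is still monotone and reversible for $\pi$, so $f$ is increasing, just as $f_t$ is. Since $g_s$ is decreasing, \eqref{eq:overlap} yields
\[
\rho(t+s)=\mu_t^+(g_s)\ \ge\ \nu^+(g_s)=\mu_s^-(f)\ \ge\ \nu^-(f)=\pi(fg).
\]
By Lemma~\ref{lem:sep}(i) in $V\setminus A$ and in $V\setminus B$, we have $\nu^+\ge\frac12\pi(\,\cdot\mid A\equiv+)$ and $\nu^-\ge\frac12\pi(\,\cdot\mid B\equiv-)$. That is,
\[
f\ge\frac{\mathbf 1_{\{A\equiv+\}}}{2\pi(A\equiv+)},\qquad g\ge\frac{\mathbf 1_{\{B\equiv-\}}}{2\pi(B\equiv-)} .
\]
Hence $\rho(t+s)\ge p(A,B)/4$, and Lemma~\ref{lem:sep}(ii) finishes the proof.
\end{proof}

\subsection{Two equilibrium estimates}
Let $R$ be a rectangle with $\ell\le L$ columns and $h\le L$ rows. We cut it in one of the two ways shown in Figure~\ref{fig:cuts}. The first is used when the interface is unlikely to climb a third of the height.

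\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!15] (0,2) rectangle (3.5,3);
\fill[gray!50] (0,0) rectangle (3.5,1);
\draw (0,0) rectangle (3.5,3);
\node at (1.75,2.5) {$A$}; \node at (1.75,0.5) {$B$};
\node at (1.75,3.3) {$+$}; \node at (1.75,-0.3) {$\pm$};
\node at (-0.3,1.5) {$+$}; \node at (3.8,1.5) {$+$};
\fill[gray!50] (6,0.7) rectangle (8,2.3);
\fill[gray!50] (12,0.7) rectangle (14,2.3);
\fill[gray!15] (9.75,0.7) rectangle (10.25,2.3);
\draw (6,0.7) rectangle (14,2.3);
\node at (7,1.5) {$B$}; \node at (13,1.5) {$B$}; \node at (10,1.5) {$A$};
\node at (10,2.6) {$+$}; \node at (10,0.4) {$-$};
\node at (5.7,1.5) {$+$}; \node at (14.3,1.5) {$+$};
\end{tikzpicture}
\caption{The cuts of a tall and of a flat rectangle, with the signs of the sides as in \S\ref{sec:solve}. One block freezes $A$ at plus and the other freezes $B$ at minus.}
\label{fig:cuts}
\end{figure}

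\begin{Proposition}\label{prop:tall}
Let $h\ge3$. Let $A$ consist of the top $\lfloor h/3\rfloor$ rows of $R$ and $B$ of the bottom $\lfloor h/3\rfloor$ rows. Suppose that the b.c.\ are random and dominate $\pi_\infty^+$ on the union of the North, East and West sides. Then
\[
\bP\bigl(p(A,B)<\tfrac12\bigr)\le L^Ce^{-ch^2/(\ell+h)} .
\]
\end{Proposition}

The second cut is used otherwise. Its estimate is deterministic.

\begin{Proposition}\label{prop:flat}
There is $C_1=C_1(\beta)\ge2$ such that the following holds whenever $w\ge\log L$, $\ell\ge C_1w$ and $h^2\le2w\ell$. Number the columns of $R$ from $1$ to $\ell$ and put $k=\lfloor\ell/4\rfloor$. Let $A$ be column $2k$, and let $B$ consist of the columns $1,\dots,k$ and $3k,\dots,\ell$. For any b.c.\ that are constant on the North side or constant on the South side,
\[
p(A,B)\ge e^{-C_1w}.
\]
\end{Proposition}

\subsection{Solving the recursion: proof of Theorem~\ref{thm:main}}\label{sec:solve}
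In both cases of the theorem we can give each side of $\Lambda_L$ a sign, with at least three signs equal, so that $\bP$ dominates $\pi_\infty^+$ on the union of the plus sides and is dominated by $\pi_\infty^-$ on the union of the minus sides.

A \emph{signed rectangle} is a rectangle $R\subset\Lambda_L$ with a sign on each side, such that at least three signs are equal and every side contained in $\partial\Lambda_L$ inherits its sign from $\Lambda_L$. Its b.c.\ are $\tau$ on the sides contained in $\partial\Lambda_L$. On every other side they are constant and equal to the sign. There are at most $16L^4$ signed rectangles, and $\Lambda_L$ is one of them.

The \emph{base} of $R$ is the side whose sign differs from the other three, or a fixed shortest side if all four agree. Let $\ell$ be its length and $h$ the other side length. Rotations and the global spin flip preserve $T$. So when we cut $R$ we may assume that the base is the South side and that the other three signs are plus.

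Let $w=K\log L$, with $K\ge1$ to be chosen. Call $R$ \emph{tall} if $h^2\ge w(\ell+h)$. Otherwise call it \emph{flat} if $\ell\ge C_1w$, and \emph{small} if $\ell<C_1w$. A rectangle that is not tall has $h<\max(\ell,2w)$.

\smallskip\noindent\emph{Small rectangles.} Both side lengths are below $C_1w$, so $T(R)\le e^{Cw^2}$ by Lemma~\ref{lem:sep}(ii).

\smallskip\noindent\emph{Tall rectangles.} The b.c.\ on the North, East and West sides consist of plus spins and of spins of $\tau$ on plus sides of $\Lambda_L$, so Proposition~\ref{prop:tall} applies. Call $\tau$ \emph{good} if $p(A,B)\ge\frac12$ for every tall signed rectangle. We fix $K=K(\beta)$ so large that
\begin{equation}\label{eq:good}
\bP(\tau\text{ is not good})\le16L^{4+C-cK}\le1/L .
\end{equation}
From now on $\tau$ is a fixed good configuration. Both $R\setminus A$ and $R\setminus B$ have sign plus on the North, East and West sides, so they are signed rectangles. Each has area at most $\frac34|R|$, since $h\ge w$ is large. By Theorem~\ref{thm:two}, $T(R)\le8\bigl(T(R\setminus A)+T(R\setminus B)\bigr)$.

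\smallskip\noindent\emph{Flat rectangles.} Here $h<\ell\le L$ and $h^2\le 2w\ell$. The base is not a shortest side, so its sign is minus. As $h<L$, the North or the South side lies inside $\Lambda_L$ and has constant b.c. Thus Proposition~\ref{prop:flat} applies. The rectangle $R\setminus B$ has sign minus on the East, South and West sides. The set $R\setminus A$ consists of two rectangles $R_1,R_2$ with the same signs as $R$. All three are signed rectangles of area at most $\frac34|R|$.

The spins of $R_1$ and $R_2$ are independent under the Gibbs measure of $R\setminus A$. Theorem~\ref{thm:two} in that domain, with $p(R_1,R_2)=1$, gives $T(R\setminus A)\le4T(R_1)+4T(R_2)$. Applying the theorem in $R$, we get
\[
T(R)\le4e^{C_1w}\bigl(4T(R_1)+4T(R_2)+T(R\setminus B)\bigr).
\]

\smallskip
We have shown that for every signed rectangle $R$ that is not small there is a signed rectangle $R'$ with $|R'|\le\frac34|R|$ and $T(R)\le36e^{C_1w}T(R')$. Starting from $\Lambda_L$, we reach a small rectangle within $\log_{4/3}L^2\le7\log L$ steps. Hence for good $\tau$,
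\[
T(\Lambda_L)\le\bigl(36e^{C_1w}\bigr)^{7\log L}e^{Cw^2}\le L^{C\log L}.
\]
For $t\ge L\,T(\Lambda_L)$, Lemma~\ref{lem:sep}(i) gives $\|\mu_t^\pm-\pi\|\le2^{-L}$. The monotone coupling then gives
\[
\max_\sigma\|\mu_t^\sigma-\pi\|\le\sum_{x\in\Lambda_L}\bigl(\mu_t^+(\sigma_x=+)-\mu_t^-(\sigma_x=+)\bigr)\le2L^22^{-L}\le\tfrac1{2e}.
\]
Together with~\eqref{eq:good}, this proves both bounds of Theorem~\ref{thm:main}. \qed

\section{Two-point functions in a half-plane and in a rectangle}\label{sec:twopoint}

Each of the two propositions needs one lower bound on a two-point function in a restricted domain. We obtain both by cutting a random line in a large box. We can afford to lose powers of $L$, so union bounds over the cutting points suffice.

Let $\cB=[-L^2,L^2]^2$, which has at most $9L^4$ vertices. Let $v=(n,h)$ with $1\le n\le3L$ and $0\le h\le L$, and put
\[
\theta=h^2/n+\log L .
\]
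A path from $0$ to $v$ either stays in $\cB$ or visits a vertex outside it. Lemma~\ref{lem:line}, with $\cG$ increasing to the whole plane, therefore gives $G(0,v)\le3G_\cB(0,v)+9\sum_{z\notin\cB}G(0,z)$. The sum is at most $e^{-cL^2}$ by~\eqref{eq:OZ}, whereas $G(0,v)\ge e^{-8\beta L}$. Using~\eqref{eq:OZ} again,
\begin{equation}\label{eq:box}
G_\cB(0,v)\ge\tfrac14G(0,v)\ge e^{-mn-C\theta}.
\end{equation}
In the next two proofs $\lambda$ is the random line from $0$ to $v$ in $\cB$.

\begin{Lemma}\label{lem:half}
Let $\bbH$ be the closed upper half-plane and $v=(n,0)$ with $1\le n\le3L$. Then $G_\bbH(0,v)\ge L^{-C}e^{-mn}$.
\end{Lemma}

\begin{proof}
Cut $\lambda$ at a lowest vertex $z$. Both pieces lie in $\bbH+z$, so Lemma~\ref{lem:line} gives
\[
G_\cB(0,v)\le9\sum_{z\in\cB}G_{\bbH+z}(0,z)\,G_{\bbH+z}(z,v).
\]
Translation by $v$ shows that $G_{\bbH+z}(0,z)=G_{\bbH+z}(v,z+v)$. By~\eqref{eq:GKS}, each term is then at most $G_{\bbH+z}(z,z+v)=G_\bbH(0,v)$. Now apply~\eqref{eq:box}.
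\end{proof}

Let $D(a,h)=G_{[0,a]\times[0,h]}\bigl(0,(a,h)\bigr)$ be the two-point function between opposite corners of a rectangle. We need to bound it for just one width $a$, which we do not have to specify.

\begin{Lemma}\label{lem:diag}
For $1\le n,h\le L$ there is an integer $a$ with $1\le a\le n+C\theta$ and $D(a,h)\ge e^{-ma-C\theta}$.
\end{Lemma}

\begin{proof}
Let $r=\lceil C_2\theta\rceil$. Say that $\lambda$ \emph{backtracks} if it visits a vertex $y$ and later a vertex $y'$ whose first coordinate is smaller by $r$. For such a pair, $G(0,y)G(y,y')G(y',v)\le e^{-m(n+2r)}$ by~\eqref{eq:OZ}. There are at most $81L^8$ pairs. By Lemma~\ref{lem:line} and~\eqref{eq:box}, we can fix $C_2=C_2(\beta)$ so that $\lambda$ backtracks with probability at most $\frac12$.

Suppose that $\lambda$ does not backtrack. Let $z'=(j,h)$ be its first vertex at height $h$, and let $z=(i,0)$ be its last vertex at height $0$ before that. Then $i>-r$ and $i-r<j<n+r$, and the piece of $\lambda$ from $z$ to $z'$ lies in
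\[
\cK=[i-r,\,j+r]\times[0,h].
\]
The width $a=j-i+2r$ of $\cK$ satisfies $1\le a\le n+4r$. Two opposite corners of $\cK$ are joined to $z$ and $z'$ by paths of length $r$, so $G_\cK(z,z')\le e^{4\beta r}D(a,h)$ by~\eqref{eq:GKS}. Also $G(0,z)G(z',v)\le e^{-m(i+n-j)}\le e^{-m(n-a)}$. Summing Lemma~\ref{lem:line} over the at most $9L^4$ possible pairs $(i,j)$, we obtain
\[
\tfrac12\,G_\cB(0,v)\le27\cdot9L^4\,e^{4\beta r}\,e^{-mn}\max_{1\le a\le n+4r}e^{ma}D(a,h).
\]
The lemma follows from~\eqref{eq:box}.
\end{proof}

\section{Proofs of Propositions~\ref{prop:tall} and~\ref{prop:flat}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:tall}}
Let $\xi$ be the b.c., $\pi=\pi_R^\xi$ and $R'=R\setminus B$. Let $\cE$ be the event that a path of neighboring minus sites in $R'$ joins the bottom row of $R'$ to $A$. We first claim that
\begin{equation}\label{eq:shield}
p(A,B)=\frac{\pi(A\equiv+\mid B\equiv-)}{\pi(A\equiv+)}\ \ge\ 1-\pi(\cE\mid B\equiv-).
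\end{equation}
Given $B\equiv-$, condition further on the connected component $M$ of minus sites of $R$ that contains $B$. This amounts to fixing minus spins on $M$ and plus spins on $\partial M\cap R$. If $\cE$ fails then $M$ misses $A$. By the Markov property, the conditional probability of $A\equiv+$ is then $\pi(A\equiv+\mid\partial M\cap R\equiv+)$. This is at least $\pi(A\equiv+)$ by FKG, which proves~\eqref{eq:shield}.

Let $Y$ be the union of the North, East and West sides of $R'$. Then $\varphi(\xi)=\pi(\cE\mid B\equiv-)$ is a decreasing function of the spins on $Y$ alone. By~\eqref{eq:shield}, Markov's inequality and the assumed domination,
\begin{equation}\label{eq:markov}
\bP\bigl(p(A,B)<\tfrac12\bigr)\le2\,\bE\varphi(\xi)\le2\,\pi_\infty^+(\varphi).
\end{equation}

Next we pass to deterministic b.c.\ on a larger domain. Translate $R'$ so that its lower edge is $[h,h+\ell]\times\{0\}$, and put $n=\ell+2h$ and $v=(n,0)$. Let $S$ be the set of $n$ sites just below the segment from $0$ to $v$. For large $N$, let $V$ consist of the sites in $[-N,N]^2$, except those that are in the row of $S$ but not in $S$. Then $\dist(Y,V^c)\ge h$. Let $\nu=\pi_V^+(\,\cdot\mid S\equiv-)$, so that $\nu\preceq\pi_V^+$. The South side of $R'$ lies in $S$, so $\nu(\varphi)=\nu(\cE)$ by the Markov property. Thus~\eqref{eq:relax} gives
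\begin{equation}\label{eq:enlarge}
\pi_\infty^+(\varphi)\le\pi_V^+(\varphi)+CLe^{-ch}\le\nu(\cE)+CLe^{-ch}.
\end{equation}

On the rectangle $U$ of sites in $[-N,N]\times[0,N]$, the measure $\nu$ is the Gibbs measure with b.c.\ minus on $S$ and plus elsewhere. By \S\ref{sec:duality} and Lemma~\ref{lem:line} it carries a random line $\lambda\subset U^*$ from $0$ to $v$, each edge of which separates opposite spins. On $\cE$, take a minus path from $S$ through $R'$ to $A$, and continue it vertically until it leaves $U$. This curve separates $0$ from $v$ in $U^*$, and $\lambda$ can cross it only in the added vertical part. So $\lambda$ visits a vertex $z=(a,b)$ with $0\le a\le n$ and $b\ge h/3$.

For such $z$ we have $b/|z|\ge h/(7(\ell+h))$. By Lemma~\ref{lem:line} and~\eqref{eq:OZ},
\[
G_{U^*}(0,v)\,\nu(\cE)\le9\sum_zG(0,z)G(z,v)\le9(n+1)e^{-mn}\sum_{b\ge h/3}e^{-cbh/(\ell+h)}\le L^Ce^{-mn}e^{-ch^2/(\ell+h)} .
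\]
As $N\to\infty$, $G_{U^*}(0,v)$ increases to $G_\bbH(0,v)$, which is at least $L^{-C}e^{-mn}$ by Lemma~\ref{lem:half}. Hence $\nu(\cE)\le L^Ce^{-ch^2/(\ell+h)}$ for large $N$. Combining this with~\eqref{eq:markov} and~\eqref{eq:enlarge} proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:flat}}
Apply Lemma~\ref{lem:diag} with $n=\lfloor\ell/8\rfloor$, so that $\theta\le19w$. If $C_1$ is large enough, it gives an integer $a$ with
\[
1\le a<k,\qquad D(a,h)\ge e^{-ma-Cw}.
\]

Consider a rectangle $Q$ with $2a+1$ columns and $h$ rows, and let $I$ be its middle column. Let $\zeta$ be the b.c.\ that are plus on the South side and minus elsewhere. We compute weights as in \S\ref{sec:duality}, writing $Z_0=Z_{[0,a]\times[0,h]}$. When $I\equiv+$, each half of $Q$ has b.c.\ that change sign at two opposite corners, and one further edge, at the top of $I$, separates opposite spins. So if $u,v$ are the lower corners of $Q$,
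\[
\pi_Q^\zeta(I\equiv+)=\frac{e^{-2\beta}\,\bigl(D(a,h)Z_0\bigr)^2}{G_{Q^*}(u,v)\,Z_{Q^*}},\qquad\text{whereas}\qquad\pi_Q^+(I\equiv+)=\frac{Z_0^2}{Z_{Q^*}} .
\]
Since $G_{Q^*}(u,v)\le e^{-2ma}$, the first probability is at least $\varepsilon$ times the second, where $\varepsilon=e^{-Cw}$. All b.c.\ that are plus on the South side lie between $\zeta$ and all-plus. By monotonicity and symmetry, for either sign $s$,
\begin{equation}\label{eq:column}
\pi_Q^\xi(I\equiv s)\ge\varepsilon\,\pi_Q^{\xi'}(I\equiv s)\quad\text{whenever $\xi$ and $\xi'$ both equal $s$ on the South side.}
\end{equation}

Now return to $R$ and its Gibbs measure $\pi$. After a reflection we may assume that the b.c.\ equal a constant $s$ on the South side. For $j=1,2,3$ let $I_j$ be column $jk$, so that $A=I_2$. The copy of $Q$ centered at $I_j$ lies in $R$ and misses the other two columns. Conditioning on the spins outside this copy and using~\eqref{eq:column}, we see that any two conditional probabilities of $I_j\equiv s$, given events on the other two columns, have ratio at least $\varepsilon$. By the Markov property and Bayes' rule,
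\[
p(A,B)=\frac{\pi(I_2\equiv+\mid I_1\cup I_3\equiv-)}{\pi(I_2\equiv+)}
=\frac{\pi(I_1\equiv-\mid I_2\equiv+)}{\pi(I_1\equiv-)}\cdot\frac{\pi(I_3\equiv-\mid I_1\equiv-,\ I_2\equiv+)}{\pi(I_3\equiv-\mid I_1\equiv-)} .
\]
If $s=+$, the first expression is at least $\varepsilon$. If $s=-$, the second is at least $\varepsilon^2$. In both cases $p(A,B)\ge e^{-C_1w}$ once $C_1$ is large enough. \qed

\end{document}
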